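# Relaxation of a Chiral Condensate of Arbitrary Amplitude in the Squeezed State Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The damping of a uniform chiral condensate by its own quantum fluctuations is studied in the O(N) linear sigma model, in the squeezed state (Gaussian) approximation, in infinite volume and without expansion. The interaction is regularized by a smooth form factor whose high-momentum tail is not isotropic. This form factor may be arbitrarily close to a sharp cutoff. It is proved that the time derivatives of the condensate and of the meson masses tend to zero for every initial state of finite energy density, every N and all values of the couplings. Near a stable vacuum, an initial displacement $A$ is reduced to $O(A^2)$. For an exactly sharp cutoff the statement is shown to be false.

## §1. Introduction

In the quench scenario for relativistic heavy-ion collisions, the chiral order parameter starts far from its vacuum value and oscillates with a large amplitude. It can settle only by giving its energy to other degrees of freedom. A basic question is whether the meson fluctuations alone can take up this energy.

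Tsue, Koike and Ikezi [1] examined this question with the time-dependent variational approach with a squeezed state [2], which is equivalent to the Gaussian approximation [3]. They solved the O(4) model numerically in a box with a sharp cutoff. They found a damped oscillation of the condensate over a limited time, accompanied by the growth of soft pion modes.

The amplification of these modes has been analyzed as a parametric resonance and a forced oscillation at small amplitude [4]. Other results on the damping are numerical [5, 6] or concern linearized equations [5, 7]. More is known at $N=\infty$ without explicit symmetry breaking, where there is a multi-time-scale analysis [8] and the equations are integrable [9]. In Ref. [9] it was also found that a lattice cutoff sustains undamped oscillations. To my knowledge, relaxation at arbitrary amplitude has not been proved for finite $N$.

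The aim of this paper is to give such a proof for a wide class of smooth cutoffs. Energy conservation limits the amplification of the modes, and this forces every late-time limit of a meson mass to be a reflectionless potential. We then show that only a constant can be reflectionless for all the couplings which the modes supply.

Several ideas are borrowed. The mode equation was viewed as a Schrödinger equation in time, for prescribed backgrounds, in Refs. [10, 11]. The spectral tools are theorems of Last and Simon [12] and of Remling [13]; the latter rests on work of Breimesser and Pearson. The strategy of passing to limit trajectories and shrinking their frequency spectrum follows Komech and Komech [14]. Killip and Sims [15] studied the absence of reflection as a function of the coupling, for compactly supported potentials.

The basic equations are given in §2. In §3 the late-time limits of the masses are shown to be constant. The relaxation theorem is proved and discussed in §4, and §5 is a summary. The sharp cutoff is treated in the Appendix.

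## §2. Squeezed state approach with a form factor

### 2.1. Basic equations of motion

We regularize the model by smearing the fields in the potential:

$$
\hat H=\int d^3x\Big\{\tfrac12\hat\pi_a\hat\pi_a+\tfrac12\nabla\hat\phi_a\cdot\nabla\hat\phi_a+\lambda(\Phi_a\Phi_a)^2-\tfrac{m^2}{2}\Phi_a\Phi_a-h\Phi_0\Big\},\qquad \Phi_a=\chi*\hat\phi_a .
$$

Here $a=0,\dots,N-1$, $\lambda>0$, and $m^2$ and $h$ are arbitrary real numbers. We take $\hat\chi(0)=1$ and assume that the form factor $\rho(\mathbf k)=|\hat\chi(\mathbf k)|^2$ is at most 1. We write $k=|\mathbf k|$ and $\int_{\mathbf k}=\int d^3k/(2\pi)^3$.

As in Ref. [1], the trial state is a product over $a$ of translation-invariant squeezed states, with mean $\varphi_a(t)$ and mode widths $\eta^a_{\mathbf k}(t)>0$. Put

$$
G_a=\int_{\mathbf k}\rho\,(\eta^a_{\mathbf k})^2,\qquad X_a=\varphi_a^2+G_a .
$$

Up to a constant, the energy density is

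$$
\mathcal E=\tfrac12\sum_a\dot\varphi_a^2+W(\varphi,G)+\sum_aT_a,\qquad 
T_a=\tfrac12\int_{\mathbf k}\Big[(\dot\eta^a_{\mathbf k})^2+\Big(k\eta^a_{\mathbf k}-\frac1{2\eta^a_{\mathbf k}}\Big)^2\Big], \tag{2.1}
$$

$$
W=\lambda\Big(\sum_aX_a\Big)^2+2\lambda\sum_a(X_a^2-\varphi_a^4)-\frac{m^2}2\sum_aX_a-h\varphi_0 .
$$

The variational principle gives

$$
\ddot\varphi_a+(M_a^2-8\lambda\varphi_a^2)\varphi_a=h\delta_{a0},\qquad
\ddot\eta^a_{\mathbf k}+(k^2+\rho M_a^2)\eta^a_{\mathbf k}=\frac1{4(\eta^a_{\mathbf k})^3}, \tag{2.2}
$$

$$
M_a^2=2\frac{\partial W}{\partial G_a}=-m^2+8\lambda X_a+4\lambda\sum_bX_b . \tag{2.3}
$$

If $\rho$ is the indicator function of $k\le\Lambda$, these are the basic equations of Ref. [1] in infinite volume.

Let $P(r)$ and $p(r)$ be the maximum and the minimum of $\rho$ on the sphere $k=r$. Except in the Appendix, we assume the following.

**(F1)** $\rho$ is smooth, $L=\sup|\nabla\rho|$ is finite, and $\rho\,e^{\mu k}$ is bounded for every $\mu$.

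**(F2)** $P(r)>0$ for large $r$, and $\limsup_{r\to\infty}p(r)/P(r)<1$.

One example is a Gaussian $\exp(-\sum_i k_i^2/\Lambda_i^2)$ whose widths are not all equal, however small their differences are. Another is $\exp(-\sum_ik_i^4/\Lambda^4)$, which has the symmetry of a cubic box. If $\rho_1$ is either of these, we may also take $\rho=\zeta+\epsilon(1-\zeta)\rho_1$, where $\zeta$ falls smoothly from 1 at $k\le\Lambda$ to 0 at $k\ge\Lambda+\epsilon$. This tends to the sharp cutoff as $\epsilon\to0$.

### 2.2. Mode functions and energy bounds

We omit the indices $a$ and $\mathbf k$ where possible. Set $f=\eta\exp(-i\int_0^t dt'/2\eta^2)$. Then

$$
\ddot f+(k^2+\rho M^2)f=0,\qquad \operatorname{Im}(\bar f\dot f)=-\tfrac12 , \tag{2.4}
$$

and for any real $\omega$,

$$
|\dot f+i\omega f|^2=|\dot f|^2+\omega^2|f|^2-\omega . \tag{2.5}
$$

In particular $T=\frac12\int_{\mathbf k}|b|^2$ with $b=\dot f+ikf$. We say that a state has *finite energy* if all $G_a$ and $T_a$ are finite.

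The pair $F=\sqrt\rho f$ and $b$ obeys

$$
\dot F=-ikF+\sqrt\rho\,b,\qquad \dot b=ikb-\sqrt\rho\,M^2F .
$$

The terms $\mp ik$ generate a unitary group on $L^2$, and $M_a^2$ is a polynomial in the $\varphi_b$ and the $\|F^b\|^2$. Hence a finite-energy initial state has a unique local solution. Since $\dot T=-\frac12M^2\dot G$, the energy $\mathcal E$ is conserved. Also $W\ge\lambda(\sum X_a)^2-C(1+\sum X_a)$. The solution is therefore global, and $\varphi_a$, $\dot\varphi_a$, $G_a$ and $T_a$ are bounded.

We use Eq. (2.5) with $\omega=k$, together with the bound on $G$ for $k\le1$. By (F1),

$$
\sup_t\int_{\mathbf k}\rho\,e^{\mu k}\big(|f|^2+|\dot f|^2\big)<\infty\quad\text{for every }\mu . \tag{2.6}
$$

Thus $\dot G$ and $\ddot G=2\int_{\mathbf k}\rho\,[|\dot f|^2-(k^2+\rho M^2)|f|^2]$ are bounded, and so is $\ddot\varphi$. Every sequence $t_j\to\infty$ then has a subsequence along which $(\varphi,G,M^2)(t_j+\cdot)$ converges locally uniformly, together with its first derivative. We call the result a *late-time limit*.

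Let $Z(t)$ be the matrix with rows $(\operatorname{Re}f,\operatorname{Im}f)$ and $(\operatorname{Re}\dot f,\operatorname{Im}\dot f)$. Its determinant is $-\frac12$. The transfer matrix of Eq. (2.4) is $U(t_2,t_1)=Z(t_2)Z(t_1)^{-1}$, so

$$
\|U(t_2,t_1)\|\le2\|Z(t_2)\|\,\|Z(t_1)\|,\qquad \|Z\|^2\le|f|^2+|\dot f|^2 . \tag{2.7}
$$

## §3. Late-time limits of the meson masses

Throughout this section, $u(t)$ is a late-time limit of one of the $M_a^2(t)$. It is real, bounded and continuous. The norm of a function of $t$ is the supremum norm, and $D(z_0,\delta)$ is the open disc with center $z_0$ and radius $\delta$.

### 3.1. Absence of reflection

We use two results on the equation $-\ddot y+q(t)y=Ey$, with $q$ real and bounded on $t\ge0$ and with transfer matrix $U_E$.

*Last and Simon* ([12], Theorem 1.1 and its continuum form in §3). The set

$$
\Sigma(q)=\Big\{E:\ \liminf_{\tau\to\infty}\frac1\tau\int_0^\tau\|U_E(t,0)\|^2dt<\infty\Big\}
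$$

is an essential support of the absolutely continuous spectrum of the half-line operator.

*Remling* ([13], Theorem 4.1 of the arXiv version). If $t_j\to\infty$ and $q(t_j+\cdot)\to q_\infty$ locally uniformly, then $q_\infty$ is *reflectionless* on this support. That is, its Weyl functions satisfy $m_+(t,E+i0)=-\overline{m_-(t,E+i0)}$ for each $t$ and almost every $E\in\Sigma(q)$.

The diagonal Green function $g=-1/(m_++m_-)$ of $q_\infty$ has positive imaginary part for $\operatorname{Im}E>0$. Its boundary values are therefore finite, nonzero and purely imaginary almost everywhere on $\Sigma(q)$.

By (F2) there is a $\kappa\in(0,\frac14)$ such that $p(r)\le(1-4\kappa)P(r)$ for all large $r$. For such $r$ put

$$
P=P(r),\qquad \ell=\kappa P/L,\qquad J=[(1-3\kappa)P,\ (1-\kappa)P].
$$

We take $r$ large enough that $r\ge2\ell$.

**Lemma 1.** *For almost every $c\in J$, the potential $-cu$ is reflectionless on the interval $\big((r-\ell)^2,(r+\ell)^2\big)$.*

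*Proof.* Since $T$ is bounded, Fatou's lemma shows that $\liminf_\tau\tau^{-1}\int_0^\tau|b_{\mathbf k}|^2dt$ is finite for almost every $\mathbf k$. By Eqs. (2.5) and (2.7), $k^2\in\Sigma(-\rho(\mathbf k)M^2)$ for almost every $\mathbf k$. Thus the Borel set

$$
\mathcal N=\{(s,c):\ s^2\notin\Sigma(-cM^2)\}
$$

has a null preimage under the map $\Psi(\mathbf k)=(k,\rho(\mathbf k))$, $\mathbf k\ne0$.

The critical values of $\Psi$ form a null set by Sard's theorem. The regular points are covered by countably many coordinate boxes in which $\Psi$ is a projection. By Fubini's theorem, $\mathcal N$ meets the image of each box in a null set. So $\mathcal N$ meets the image of $\Psi$ in a null set.

If $|s-r|\le\ell$, the gradient bound gives $p(s)\le(1-3\kappa)P$ and $P(s)\ge(1-\kappa)P$. Spheres are connected, so the image of $\Psi$ contains $[r-\ell,r+\ell]\times J$. Hence, for almost every $c\in J$, the set $\Sigma(-cM^2)$ contains almost all of the stated interval. The two quoted theorems finish the proof. ∎

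A single value of $c$ would not be enough, because the periodic Lamé potentials are reflectionless at all high energies. This is the reason for (F2).

### 3.2. Expansion in the coupling

Let $g$ be the diagonal Green function of $-\partial_t^2-cv$ at energy $z^2$, with $\operatorname{Im}z>0$. Put $R(z,c,t)=-2iz\,g$. Its Born series is $R=\sum_{n\ge0}c^nR_n[v]$, where $R_0=1$ and

$$
R_n[v](z,t)=\Big(\frac i{2z}\Big)^n\int_{\mathbb R^n}e^{iz(|s_1|+|s_1-s_2|+\cdots+|s_{n-1}-s_n|+|s_n|)}\prod_{j=1}^nv(t+s_j)\,ds . \tag{3.1}
$$

We use this formula also for complex bounded $v$. For $\operatorname{Im}z<0$ we set $R_n[v](z,t)=R_n[v](-z,t)$. For real $v$ this gives $R_n(\bar z)=\overline{R_n(z)}$. Dropping $|s_n|$ in the exponent and integrating, we get

$$
|R_n[v](z,t)|\le\Big(\frac{\|v\|}{|z|\,|\operatorname{Im}z|}\Big)^n . \tag{3.2}
$$

**Lemma 2.** *There is an $r_1$ such that, for all $r\ge r_1$, all $n$ and all $t$, the function $R_n[u](z,t)$ extends holomorphically from nonreal $z$ to the whole disc $D(r,\ell/2)$.*

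*Proof.* We use Bernstein's method for separately analytic functions. Fix $t$ and take $v=u$.

Let $c\in J$ be a value for which Lemma 1 holds. In the upper half of $D(r,\ell)$, the harmonic function

$$
\operatorname{Im}\log R=\arg g+\arg z-\pi/2
$$

is bounded by $\pi$ in modulus. Its boundary values vanish almost everywhere on the diameter. By reflection, $\log R$ extends holomorphically to $D(r,\ell)$, is real on the diameter, and satisfies $|\operatorname{Im}\log R|\le\pi$.

At $z_0=r+i\ell/2$ we have $c\|u\|/(|z_0|\operatorname{Im}z_0)\le2L\|u\|/(\kappa r)$. So Eq. (3.2) gives $|R-1|\le\frac12$ there when $r$ is large. The Borel–Carathéodory inequality now yields $|R|\le B$ in $D(r,3\ell/4)$, with an absolute constant $B$.

Write $c=(1-2\kappa)P+\kappa Px$, so that $J$ corresponds to $x\in[-1,1]$. Let $a_j(z)$ be the coefficients of $R$ in the Chebyshev polynomials $\mathsf T_j(x)$. They are holomorphic in $D(r,3\ell/4)$, real on the diameter, and bounded by $2B$.

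On the closed disc $\Delta=\overline{D(z_0,\ell/8)}$ we have $|z|\operatorname{Im}z\ge3r\ell/16$. By Eq. (3.2), the Born series converges there with $|R|\le2$ for all complex $c$ such that $|c|\,\|u\|\le3r\ell/32$. Since $\ell=\kappa P/L$, this range contains a disc $|x|\le\beta$, where $\beta\to\infty$ as $r\to\infty$. The standard estimate for Chebyshev coefficients gives $|a_j|\le4\beta^{-j}$ on $\Delta$.

We apply the two-constants theorem in $D(r,3\ell/4)\setminus\Delta$ and obtain

$$
|a_j(z)|\le C\beta^{-\alpha j}\qquad\text{for }z\in D(r,\ell/2).
$$

The constants $C$ and $\alpha\in(0,1)$ are absolute, by scale invariance. Hence $\sum_ja_j(z)\mathsf T_j(x)$ is jointly holomorphic for $z\in D(r,\ell/2)$ and $x$ inside the Bernstein ellipse with parameter $\beta^\alpha$. For large $r$ this ellipse contains the fixed point $x=-(1-2\kappa)/\kappa$, which corresponds to $c=0$.

The Taylor coefficients of the sum at $c=0$ are holomorphic in $D(r,\ell/2)$ and real on the diameter. They equal $R_n[u]$ on $\Delta\cap D(r,\ell/2)$. They therefore equal $R_n[u]$ in the upper half-disc by the identity theorem, and in the lower half-disc by conjugation. ∎

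### 3.3. Constancy of the masses

The *spectrum* of a bounded function is the support of its Fourier transform, with the convention that $e^{i\xi t}$ has spectrum $\{\xi\}$. We recall the Bernstein and Phragmén–Lindelöf inequalities [16]. If $v$ is bounded with spectrum in $[\xi_1,\xi_2]$, then $v$ is entire and, for $y\ge0$,

$$
\|\dot v\|\le\max(|\xi_1|,|\xi_2|)\,\|v\|,\qquad e^{\xi_1y}\|v\|\le\|v(\cdot-iy)\|\le e^{\xi_2y}\|v\| . \tag{3.3}
$$

**Lemma 3.** *The function $u$ is constant.*

*Proof.* Call a bounded continuous function $v$ *$n$-regular at $r$* if $R_n[v](\cdot,t)$ extends holomorphically to $D(r,\ell/2)$ for every $t$. By Lemma 2, $u$ is $n$-regular for every $n$ at every $r\ge r_1$.

*(i) Stability of regularity.* On a circle $|z-r|=\delta<\ell/2$ we have $|(z-r)^2-\delta^2|=2\delta|\operatorname{Im}z|$. For $n$-regular $v$, apply the maximum principle to $[(z-r)^2-\delta^2]^nR_n[v]$ and use Eq. (3.2). This gives

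$$
|R_n[v](z,t)|\le C\|v\|^n
$$

on each compact subset of the disc, with $C$ independent of $t$ and $v$.

There are two consequences. First, $\psi*R_n[v](z,\cdot)$ is holomorphic in the disc for every integrable $\psi$. Second, by Montel's theorem and dominated convergence in Eq. (3.1), $n$-regularity passes to bounded, locally uniform limits. It is also preserved by real translations and by multiplication by constants.

*(ii) Exponentials are not regular.* The function $R$ is a product of two solutions of the Schrödinger equation, so

$$
\dddot R+4(z^2+cv)\dot R+2c\dot vR=0 .
$$

At each order in $c$ this is a polynomial identity in $v$, and it remains valid for complex $v$. For $v=e^{i\Omega t}$ with $\Omega>0$, translation covariance makes $R_n$ proportional to $e^{in\Omega t}$. Solving the resulting recursion, we find

$$
R_n[e^{i\Omega t}]=e^{in\Omega t}\prod_{j=1}^n\frac{-2(2j-1)}{j\,(4z^2-j^2\Omega^2)} . \tag{3.4}
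$$

This has a pole at $z=n\Omega/2$, the $n$-th parametric resonance. So $e^{i\Omega t}$ is not $n$-regular at $r=n\Omega/2$.

*(iii) The spectrum of $u$ is bounded.* Suppose that it contains a point $\Omega\ge2r_1$. Following a device of Beurling, choose Schwartz functions $\psi_j$ with spectrum in $[\Omega-1/j,\Omega+1/j]$ and $\psi_j*u\ne0$. Since $R_1[\psi_j*u]=\psi_j*R_1[u]$, each $\psi_j*u$ is 1-regular at $\Omega/2$.

Translate and normalize these functions to obtain $v_j$ with $\|v_j\|=1$ and $|v_j(0)|\ge\frac12$. By Eq. (3.3), the derivative of $e^{-i\Omega t}v_j$ is bounded by $1/j$. A subsequence therefore converges locally uniformly to a nonzero multiple of $e^{i\Omega t}$. This contradicts (i) and (ii). Since $u$ is real, its spectrum is symmetric, and hence bounded.

*(iv) The spectrum has no positive point.* Suppose that its maximum $\Omega$ is positive. Choose $n$ with $r=n\Omega/2\ge r_1$, and put $u_y=u(\cdot-iy)$ for $y>0$.

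For nonreal $z$, Eq. (3.1) shows that $R_n[u](z,\cdot)$ has spectrum in $[-n\Omega,n\Omega]$ and that

$$
R_n[u_y](z,t)=R_n[u](z,t-iy)=\big(\psi_y*R_n[u](z,\cdot)\big)(t).
$$

Here $\psi_y$ is a Schwartz function whose Fourier multiplier equals $e^{\xi y}$ near $[-n\Omega,n\Omega]$. By (i), $u_y$ is $n$-regular at $r$.

Let $v_y$ be a real translate of $u_y/\|u_y\|$ with $|v_y(0)|\ge\frac12$. These functions have derivatives bounded by $\Omega$. Along some sequence $y\to\infty$ they converge locally uniformly to a function $v\ne0$, which is $n$-regular at $r$.

Let $\psi$ be a Schwartz function whose spectrum is compact and does not contain $\Omega$. For some $\epsilon\in(0,\Omega)$, the spectrum of $\psi*u$ lies in $[-\Omega,\Omega-2\epsilon]$. Thus

$$
\|\psi*u_y\|\le Ce^{(\Omega-2\epsilon)y}.
$$

On the other hand, there is a Schwartz function $\psi'$ such that $\psi'*u$ is nonzero and has spectrum in $[\Omega-\epsilon,\Omega]$. The lower bound in Eq. (3.3) gives

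$$
\|\psi'\|_{L^1}\|u_y\|\ge\|\psi'*u_y\|\ge e^{(\Omega-\epsilon)y}\|\psi'*u\| .
$$

Dividing the two estimates, we obtain $\psi*v=0$. So $v$ has spectrum $\{\Omega\}$, and being bounded it is a nonzero multiple of $e^{i\Omega t}$. This contradicts (ii).

The spectrum of $u$ is thus contained in $\{0\}$, and $u$ is constant. ∎

## §4. Result and discussion

Constant masses do not by themselves imply a constant condensate, since an oscillation of $G_a$ could cancel one of $\varphi_a^2$. The proof of the main result excludes this.

**Theorem.** *Let $N\ge1$, $\lambda>0$ and $m^2,h\in\mathbb R$ be arbitrary, and let $\rho$ satisfy (F1) and (F2). For every finite-energy solution of Eqs. (2.2) and (2.3), all late-time limits are independent of time. In particular, for every $a$, as $t\to\infty$,*

$$
\dot\varphi_a\to0,\qquad \dot G_a\to0,\qquad \frac{dM_a^2}{dt}\to0,\qquad (M_a^2-8\lambda\varphi_a^2)\varphi_a\to h\delta_{a0}. \tag{4.1}
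$$

*Moreover, $\liminf_{t\to\infty}M_a^2(t)\ge0$.*

*Proof.* Take a late-time limit $(\varphi^\infty,G^\infty,u)$ along $t_j$. Each $u_a$ is constant by Lemma 3. The matrix $4\lambda+8\lambda\delta_{ab}$ in Eq. (2.3) is invertible, so each $X_a^\infty=(\varphi_a^\infty)^2+G_a^\infty$ is constant. We fix $a$ and omit it.

We first show that $G^\infty$ extends to an entire function of $t$. Put $\omega^2=k^2+\rho u$, which may be nonpositive, and define

$$
\Gamma_j(t)=\int_{\mathbf k}\rho\,\Big|f(t_j)\cos\omega t+\dot f(t_j)\frac{\sin\omega t}{\omega}\Big|^2 . \tag{4.2}
$$

On bounded real intervals, $\cos\omega t$ and $\omega^{-1}\sin\omega t$ are bounded uniformly in $\mathbf k$. By Duhamel's formula and Gronwall's inequality, $f(t_j+t)$ differs from the expression inside the modulus by $o(1)\,(|f(t_j)|+|\dot f(t_j)|)$, uniformly in $\mathbf k$. By Eq. (2.6), $\Gamma_j\to G^\infty$ locally uniformly on $\mathbb R$.

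After the square is expanded, the integrand of Eq. (4.2) is entire in $t$. For complex $t$ its modulus is at most

$$
C(1+|t|^2)\,\rho\,e^{2(k+\sqrt{|u|})|t|}\big(|f(t_j)|^2+|\dot f(t_j)|^2\big).
$$

By Eq. (2.6), the $\Gamma_j$ are entire and locally uniformly bounded in $\mathbb C$. Montel's theorem shows that $G^\infty$ is entire. Hence $w=(\varphi^\infty)^2=X^\infty-G^\infty$ is entire too.

The limit $y=\varphi^\infty$ solves the first equation of (2.2) with the constant mass $u$. It therefore has the first integral

$$
\dot y^2=4\lambda y^4-uy^2+2h\delta_{a0}\,y+C_0 . \tag{4.3}
$$

Suppose that $y$ is not constant. Then $w$ is a nonconstant entire function and is unbounded. Continue $y=\sqrt w$ from the real axis, avoiding the zeros of $w$, to a point $t_0$ where $|w|$ is large. Equation (4.3) persists along the path, and $Y=1/y$ satisfies

$$
\dot Y^2=S(Y),\qquad S(Y)=4\lambda-uY^2+2h\delta_{a0}Y^3+C_0Y^4 .
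$$

Since $S(0)\ne0$, the equation $\dot Y_*=\sqrt{S(Y_*)}$ with $Y_*(0)=0$ has a holomorphic solution in a small disc $D(0,\delta)$. Its image contains a neighborhood of 0. If $|w(t_0)|$ is large enough, uniqueness gives $Y(t)=Y_*(\sigma\pm(t-t_0))$ near $t_0$, for some $|\sigma|<\delta$ and one choice of sign.

The identity $w(t)\,Y_*(\sigma\pm(t-t_0))^2=1$ then holds on the whole disc $|\sigma\pm(t-t_0)|<\delta$. It fails at the center, where $Y_*$ vanishes. Thus $\varphi^\infty$ is constant, and so is $G^\infty$. Every sequence $t_j\to\infty$ has a subsequence of this kind, which proves (4.1).

Finally, suppose that $u<0$. On a small ball around $\mathbf k=0$ we have $\rho\ge\frac12$ and $k^2+\rho u\le u/4$. On this ball $U(t_j+t,t_j)$ converges to a matrix of norm at least $e^{\sqrt{|u|}\,t/2}$. By Eqs. (2.6) and (2.7), however, the integral of $\|U(t_j+t,t_j)\|$ over the ball is bounded independently of $j$ and $t$. Fatou's lemma gives a contradiction for large $t$. ∎

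We next locate the late-time value for states near the vacuum. For $u>0$ and $\omega=\sqrt{k^2+\rho u}$, define

$$
e(u)=\tfrac12\int_{\mathbf k}(\omega-k),\qquad \gamma(u)=2e'(u)=\int_{\mathbf k}\frac{\rho}{2\omega}.
$$

The function $\gamma$ is smooth and $\gamma'<0$. On its range put $K(G)=\max_{u>0}[e(u)-uG/2]$, so that $K'(G)=-\gamma^{-1}(G)/2$. The Gaussian effective potential is

$$
V(q)=W(\varphi,G)+\sum_aK(G_a),\qquad q=(\varphi,G).
$$

Its critical points are the static solutions with unexcited modes.

**Corollary.** *Let $q_*$ be a nondegenerate local minimum of $V$, and put $\Delta\mathcal E=\mathcal E-V(q_*)$. There are constants $\delta,C>0$ such that, if $|q(0)-q_*|\le\delta$ and $\Delta\mathcal E\le\delta$, then*

$$
\limsup_{t\to\infty}|q(t)-q_*|\le C\,\Delta\mathcal E .
$$

*Proof.* By Eq. (2.5),

$$
Q_a(u):=T_a+\tfrac12uG_a-e(u)=\tfrac12\int_{\mathbf k}|\dot f+i\omega f|^2\ge0 .
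$$

Hence $T_a\ge K(G_a)$. Also

$$
\mathcal E=\tfrac12|\dot\varphi|^2+V(q)+\sum_a[T_a-K(G_a)].
$$

It follows that $|q(t)-q_*|\le C\sqrt{\Delta\mathcal E}$ and $T_a-K(G_a)\le\Delta\mathcal E$ for all $t$.

Take a late-time limit $q^\infty$ with masses $u_a$. Both $u_a$ and $\gamma^{-1}(G_a(t_j))$ lie within $C\sqrt{\Delta\mathcal E}$ of the positive vacuum value of $M_a^2$. The function $K(G)+uG/2-e(u)$ vanishes quadratically at $u=\gamma^{-1}(G)$. Therefore $Q_a(u_a)\le C\Delta\mathcal E$ at the times $t_j$.

Now $\omega\ge\omega_0>0$, with $\omega_0$ depending only on $q_*$ and $\rho$. The functions $\Gamma_j$ of Eq. (4.2) are uniformly bounded on $\mathbb R$. Each consists of terms with frequencies $\pm2\omega$ and of the constant

$$
\gamma(u_a)+\int_{\mathbf k}\frac{\rho\,|\dot f(t_j)+i\omega f(t_j)|^2}{2\omega^2}.
$$

Convolve $\Gamma_j$ with a Schwartz function of integral 1 and spectrum in $(-\omega_0,\omega_0)$, and let $j\to\infty$. We obtain $0\le G_a^\infty-\gamma(u_a)\le C\Delta\mathcal E$. Thus

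$$
\frac{\partial V}{\partial G_a}(q^\infty)=\tfrac12\big[u_a-\gamma^{-1}(G_a^\infty)\big]=O(\Delta\mathcal E).
$$

By (4.1), $\partial V/\partial\varphi_a$ vanishes at $q^\infty$. The nondegeneracy of $q_*$ gives the claim. ∎

The initial states of Ref. [1] have vacuum modes and a displaced condensate. If the condensate is released from rest with a small displacement $A$, then $\Delta\mathcal E=O(A^2)$. It therefore ends within $O(A^2)$ of the vacuum. The corollary allows the small shift of the center of oscillation which was observed in Ref. [1].

The theorem requires no smallness of the amplitude, the coupling or the initial occupation numbers. The initial condensate may also have pion components. The growth of the modes was attributed in Ref. [1] to a negative $M_\pi^2$. The theorem shows that the negative part of $M_a^2$ always dies out, while Eq. (3.4) shows that parametric resonance of some order rules out any lasting oscillation of the masses.

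Both changes from the setting of Ref. [1] have a reason. With finitely many modes, Poincaré recurrence brings almost every solution back near its initial state, so infinite volume is needed. With an exactly sharp cutoff, periodic solutions exist even in infinite volume, as is shown in the Appendix.

Three questions are left open.

1. The proof uses the weakly coupled modes in the tail of $\rho$ to exclude a residual oscillation. It gives no rate, and it does not say which modes absorb most of the energy. The last stage may be very slow if the tail is small.
2. An ever slower drift among static configurations is not excluded. Near the vacuum, the corollary confines it to a range $O(A^2)$.
3. Exactly isotropic smooth form factors are not covered.

## §5. Summary

We have proved that quantum fluctuations alone stop the oscillation of a uniform chiral condensate in the squeezed state approach to the O(N) linear sigma model. The result holds for all finite-energy initial states and all model parameters, with any form factor satisfying (F1) and (F2). The damping seen numerically over a limited time in Ref. [1] thus becomes a statement about the full nonlinear equations as $t\to\infty$. The main step is that a self-consistent mass must become reflectionless for a continuum of couplings, which forces it to be constant.

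## Appendix A. Sharp momentum cutoff

Let $\rho$ be the indicator function of $k\le\Lambda$. We keep $\varphi_a=0$ for $a\ge1$, take radial mode functions, and leave the decoupled modes with $k>\Lambda$ in their vacuum. Equations (2.2) become $\ddot x+\mathcal F(x)=0$ for

$$
x=(\varphi_0,\eta^0,\dots,\eta^{N-1})\in\mathcal B=\mathbb R\times H^1(0,\Lambda)^N .
$$

Consider a static solution $x_*$ with $\varphi_0>0$, $M_a^2>0$ and $\eta^a=(2\omega_a)^{-1/2}$, where $\omega_a^2=k^2+M_a^2$. The map $\mathcal F$ is analytic near $x_*$. Its derivative is symmetric for the inner product $\langle x,\tilde x\rangle=\varphi_0\tilde\varphi_0+\sum_a\int_{k\le\Lambda}\eta^a\tilde\eta^a\,d^3k/(2\pi)^3$, and it equals

$$
\mathcal A=\mathcal D+2\sum_{a,b}(4\lambda+8\lambda\delta_{ab})\,e_a\langle e_b,\cdot\rangle,\qquad \mathcal D=\operatorname{diag}(M_0^2-24\lambda\varphi_0^2,\ 4\omega_0^2,\dots,4\omega_{N-1}^2).
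$$

Here $e_0=(\varphi_0,\eta^0,0,\dots,0)$, and for $a\ge1$ the only nonzero entry of $e_a$ is $\eta^a$.

We assume that $\mathcal A$ is invertible. Such static solutions exist. For $N\ge2$, fix $\Lambda$ and $M_\sigma>M_\pi>0$, and determine $\lambda$, $m^2$ and $h$ from the static equations. Then

$$
8\lambda=\frac{M_\sigma^2-M_\pi^2}{\varphi_0^2+G_\sigma-G_\pi}.
$$

As $\varphi_0\to\infty$ we have $\lambda\varphi_0\to0$, and $\mathcal A$ tends to the invertible operator $\operatorname{diag}(M_\sigma^2,4\omega_a^2)$.

**Proposition.** *Arbitrarily close to $x_*$ there are time-periodic solutions with nonconstant $\varphi_0$.*

The mechanism is the collective mode above the two-particle band, found for the $N=\infty$ lattice model in Ref. [9].

*Proof.* The essential spectrum of $\mathcal A$ has its top at $\tau=4(\Lambda^2+M_a^2)$, where $a$ is a component of largest mass. Take the trial vector whose only nonzero entry is $\eta^a/(\tau+\epsilon-4\omega_a^2)$, in that component. The quadratic form of $\mathcal A-\tau-\epsilon$ on this vector equals

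$$
24\lambda I^2-I,\qquad I=\int_{k\le\Lambda}\frac{d^3k}{(2\pi)^3}\frac{(\eta^a)^2}{\tau+\epsilon-4\omega_a^2}.
$$

The integral $I$ diverges as $\epsilon\downarrow0$. So the top of the spectrum is an isolated eigenvalue $\Omega^2>\tau$.

After a large constant is added, $\mathcal A$ is positivity improving. By the Perron–Frobenius theorem, $\Omega^2$ is simple and has a strictly positive eigenvector $v$. The eigenvalue equation shows that $v\in\mathcal B$.

For $\mu=0$ or $\mu>\tau$, the operator $\mathcal A-\mu$ on $\mathcal B$ is a finite-rank perturbation of an invertible operator. It is therefore invertible whenever it is injective.

We now solve $\nu^2x''(\theta)+\mathcal F(x(\theta))=0$ for even $2\pi$-periodic $x$, regarding the left side as a map from $H^2(S^1,\mathcal B)$ to $L^2(S^1,\mathcal B)$. At $(\nu,x)=(\Omega,x_*)$, the linearization acts on the harmonic $\cos j\theta$ as $\mathcal A-j^2\Omega^2$.

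This operator is invertible for $j=0$ and for $j\ge2$, with an inverse of norm $O(j^{-2})$. For $j=1$, its kernel is spanned by $v$ and its range consists of the vectors orthogonal to $v$. The derivative with respect to $\nu^2$ sends $v\cos\theta$ to $-v\cos\theta$, which is outside the range.

These are the hypotheses of the theorem of Crandall and Rabinowitz on bifurcation from a simple eigenvalue [17]. It gives a branch of solutions

$$
x(t)=x_*+\alpha v\cos\nu t+o(\alpha),\qquad \nu\to\Omega\quad(\alpha\to0).
$$

The condensate entry of $v$ is nonzero, so $\varphi_0$ oscillates without damping. ∎
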